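\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Farsighted Stable Sets Without Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that a \emph{rational expectations farsighted stable set}, in the sense of Dutta and Vohra (2017), exists in every superadditive characteristic function game where (i) Pareto frontiers have no level segments, (ii) each player adds something to the grand coalition, and (iii) the players left behind when the grand coalition breaks up stay together. Utility need not be transferable, the core may be empty, and those left behind may divide their worth in any way. Earlier existence results of comparable scope let expectations depend on history. Here they depend on the current state alone. The stable set is explicit, and the construction extends to games with externalities in which a lone player earns little.
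\end{abstract}

\section{Introduction}\label{sec:intro}

I establish a general existence theorem for farsighted stable sets with history-independent expectations. Von Neumann and Morgenstern (1944, Section 4.6.3) regarded existence as a requirement on which their theory could make no concessions. Their stable set does not meet it (Lucas, 1969; Lucas and Rabie, 1982). It also assumes that a coalition looks only one move ahead (Harsanyi, 1974). Dutta and Vohra (2017) repair the second defect. In their solution, all players hold a common expectation of the move that follows each state. They judge a move by the state at which play eventually stops, and a coalition that moves does so optimally. The resting points of such an expectation form a rational expectations farsighted stable set, or REFS. To my knowledge, it has been open whether a REFS exists in characteristic function games outside special classes. The general results available obtain existence by letting expectations depend on history (Dutta and Vartiainen, 2020).

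Two difficulties arise when the core is empty. First, some coalition can improve on any proposed allocation. It refrains only if the continuation leaves one of its members with no gain. Without memory, the continuation cannot depend on the allocation that the coalition walked away from, so one punishment must work against all stable allocations at once. Second, the punishment must be carried out by players who profit from it. They must dismantle the existing coalitions, and they do not control what happens to those they leave behind. Moreover, once they move, the state no longer records the payoffs they gave up. Yet the continuation must compensate them for exactly those payoffs.

Theorem~\ref{thm:main} resolves both difficulties whenever each player adds something to the grand coalition. The stable set holds one player at a small constant payoff and gives everyone else at least that amount. A deviating coalition either contains the constant player, or comprises all the other players, or sees one of its members pushed down to the minimum. To carry out the punishment, all but at most two players form a coalition. Those left out are alone, so there is nothing for them to divide. The movers then split their worth in the proportions in which they are to be rewarded. In this way, the current payoffs hold the information that history would otherwise supply.

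For transferable utility, the hypothesis is that $v(N\setminus k)<v(N)$ for every player $k$. It holds in all strictly superadditive games. It also holds in any superadditive game after an arbitrarily small increase in the worth of the grand coalition. Thus, the theorem settles existence on an open and dense set of superadditive games. It does not cover games with a redundant player, such as majority games. Nor does it cover the strong version of the solution, or the rule under which an abandoned grand coalition dissolves into singletons. I return to these limits in Section~\ref{sec:further}.

\paragraph{Related literature} The paper relates to three strands of literature. The first studies farsighted dominance without a common expectation (Harsanyi, 1974; Chwe, 1994; Ray and Vohra, 2015). I use the model of states and coalitional sovereignty of Ray and Vohra (2015). They characterize the farsighted stable sets that consist of a single payoff. These payoffs lie in the core and include its interior. I use their observation about the interior only for games with a veto player.

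The second strand adds expectations and optimal moves (Konishi and Ray, 2003; Jordan, 2006; Dutta and Vohra, 2017; Bloch and van den Nouweland, 2020; Karos and Robles, 2021). Dutta and Vohra (2017) analyze single-payoff solutions, simple games, and pillage games. The closest general results are those of Dutta and Vartiainen (2020), who prove nonemptiness in finite games and in transferable utility partition function games, and of Ray and Vohra (2019), who give conditions under which a farsighted stable set is supported by maximal moves. Both papers rely on history dependence. Theorem~\ref{thm:main} dispenses with it and allows for nontransferable utility. On the other hand, those papers also treat stronger forms of maximality than the one I obtain.

The third strand supplies two ingredients of the construction. Holding a player at a constant payoff is the idea behind the discriminatory solutions of von Neumann and Morgenstern (1944). Deterring a deviation with the deviator's worst self-enforcing continuation follows Abreu (1988).

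\paragraph{Organization} Section~\ref{sec:model} presents the model and Section~\ref{sec:refs} the solution concept. Section~\ref{sec:existence} states the existence theorem and describes the stable set. Section~\ref{sec:ext} introduces externalities, and Section~\ref{sec:further} lists open questions. Proofs are in the appendices.

\section{Model}\label{sec:model}

There is a finite set $N=\{1,\dots,n\}$ of players, with $n\geq2$. I write $u\gg u'$ if $u_i>u'_i$ in every coordinate. The vector of ones is $\one$ and the $i$th unit vector is $e_i$. I drop the braces in expressions such as $N\setminus k$.

Each nonempty coalition $S$ has a nonempty compact set $V(S)\subseteq\R^S_+$ of feasible payoffs, with $V(\{i\})=\{0\}$. A vector $u\in V(S)$ is \emph{efficient} if no other vector in $V(S)$ is at least as large in every coordinate. Throughout, I assume the following:
\begin{enumerate}[label=(V\arabic*)]
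\item \emph{Comprehensiveness.} If $u\in V(S)$ and $0\leq u'\leq u$, then $u'\in V(S)$.
\item \emph{No level segments.} If $u\in V(S)$, $0\leq u'\leq u$, and $u'\neq u$, then some $w\in V(S)$ satisfies $w\gg u'$.
\item \emph{Superadditivity.} If $S\cap T=\emptyset$, then $V(S)\times V(T)\subseteq V(S\cup T)$.
\end{enumerate}
The game has \emph{transferable utility} (TU) if $V(S)=\{u\geq0:\sum_{i\in S}u_i\leq v(S)\}$ for some function $v$. In that case (V1) and (V2) hold automatically.

A coalition is \emph{worthless} if it is empty or $V(S)=\{0\}$, and \emph{valuable} otherwise. By (V3), a superset of a valuable coalition is valuable. Player $k$ is a \emph{veto player} if $N\setminus k$ is worthless.

\begin{definition}
Player $k$ is \emph{essential} if every vector in $V(N\setminus k)$, completed with a zero for $k$, is inefficient in $V(N)$.
\end{definition}
In a TU game, this says that $v(N\setminus k)<v(N)$.

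A \emph{state} $x$ consists of a partition $\pi(x)$ of $N$ and a payoff vector $u(x)$, such that $u_B(x)$ is efficient in $V(B)$ for each block $B\in\pi(x)$. The state is \emph{grand} if $\pi(x)=\{N\}$.

An \emph{effectivity correspondence} lists, for each pair of states, the set $E(x,y)$ of nonempty coalitions that can replace $x$ with $y$.

\begin{definition}\label{def:admissible}
The correspondence $E$ is \emph{admissible} if the following hold:
\begin{enumerate}[label=(E\arabic*)]
\item If $T\in E(x,y)$ and the block $B\in\pi(x)$ is disjoint from $T$, then $B\in\pi(y)$ and $u_B(y)=u_B(x)$.
\item For every state $x$, coalition $T$, and efficient $w\in V(T)$, there is a state $y$ with $T\in E(x,y)$, $T\in\pi(y)$, and $u_T(y)=w$.
\item If $T\in E(x,y)$, then two players outside $T$ who are in different blocks at $x$ are in different blocks at $y$.
\item If $x$ is grand, $T\neq N$, and $T\in E(x,y)$, then $N\setminus T\in\pi(y)$.
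\end{enumerate}
\end{definition}

Conditions (E1) and (E2) are the sovereignty conditions of Ray and Vohra (2015). When a move is of the kind described in (E2), I say that $T$ \emph{forms with payoff} $w$. Condition (E3) says that a move does not merge players who take no part in it. Condition (E4) says that those left behind in the grand coalition stay together. All four hold under the usual rule that the move replaces each block $B$ with $B\setminus T$, in the spirit of the $\delta$ model of Hart and Kurz (1983). Nothing is assumed about how an abandoned group divides its worth. The division may depend on the state and on the move, and it may even be chosen by the movers.

The next game serves as a running example.

\begin{example}\label{ex:main}
There are four players and utility is transferable. Each pair is worth $40$, each triple $80$, and the grand coalition $100$. An abandoned group stays together and divides its worth equally. Every player is essential. The core is empty, because the three worst-paid players receive at most $75$ in total.
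\end{example}

\section{Rational Expectations}\label{sec:refs}

An \emph{expectation} assigns to each state $x$ a next state $f(x)$. If $f(x)=x$, then $x$ is \emph{stationary}. Otherwise, the expectation also names a coalition $S(x)\in E(x,f(x))$ that makes the move. The expectation is \emph{absorbing} if the sequence $x,f(x),f(f(x)),\dots$ reaches a stationary state in finitely many steps from every $x$. Denote that state by $f^*(x)$.

\begin{definition}[Dutta and Vohra, 2017]\label{def:refs}
An absorbing expectation is \emph{rational} if the following hold:
\begin{enumerate}[label=(R\arabic*)]
\item If $x$ is stationary, there are no $y$ and $T\in E(x,y)$ with $u_T(f^*(y))\gg u_T(x)$.
\item If $x$ is not stationary, then $u_{S(x)}(f^*(x))\gg u_{S(x)}(x)$.
\item If $x$ is not stationary, there is no $y$ with $S(x)\in E(x,y)$ and $u_{S(x)}(f^*(y))\gg u_{S(x)}(f^*(x))$.
\end{enumerate}
The set of stationary states of a rational expectation is a \emph{REFS}.
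\end{definition}

Condition (R1) is internal stability. Condition (R2) is external stability. Since $f^*$ is constant along a path, it says that every expected path is a farsighted objection: each mover strictly prefers the final state to the state at which it moves. Condition (R3) is maximality.

\textbf{Example~\ref{ex:main} (continued).} No REFS consists of a single payoff vector. Given that vector, some triple can form and pay each of its members strictly more. None of them would then take part in a move that leads back. The resulting state would have to be stationary, which is a contradiction.

\section{Existence}\label{sec:existence}

For a player $p$ and a number $\eps>0$, let
\[
\Sigma(p,\eps)=\{x: x\text{ is grand},\ u_p(x)=\eps,\ u(x)\geq\eps\one\}.
\]
I refer to $\eps$ as the \emph{floor}.

\begin{theorem}\label{thm:main}
Suppose that every player is essential. Then a REFS exists for every admissible effectivity correspondence. If there is no veto player, then $\Sigma(p,\eps)$ is a REFS for some $p$ and all sufficiently small $\eps>0$, and every state reaches it in at most three moves.
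\end{theorem}

The proof is in Appendix~\ref{app:main}. With a veto player, some allocation cannot be matched by any proper coalition, and it is stable on its own. I describe here the argument for the other games.

Two kinds of coalitions can never gain by trading one state of $\Sigma(p,\eps)$ for another. The first is any coalition that contains $p$, whose payoff is constant. The second is $N\setminus p$, because all these states are efficient. Any other deviation from $\Sigma(p,\eps)$ leaves $p$ in a block with at least one other player, and the deviators are exactly the players outside that block. Thus, the state reveals who deviated, although it does not reveal what they had. It suffices that, from every such state, play ends with some player outside $p$'s block at the floor.

If one of these players is alone, he already has a payoff of zero and can be kept at the floor. Otherwise, let $j$ be the best-paid player outside $p$'s block. Taking away the payoffs of $p$ and $j$ leaves room to reward everyone else. These players form a coalition and divide its worth in proportion to their previous payoffs. Players $p$ and $j$ came from different blocks, so they are now alone. They therefore gain by joining the grand coalition at the floor. The others receive the floor plus a scaled-up version of their current payoffs, which exceeds what they had before they moved. They cannot all do better, because everyone else is at the floor.

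This argument needs $N\setminus\{p,j\}$ to be valuable, since a worthless coalition cannot record proportions. If no choice of $p$ ensures this, then the game has a rigid structure: any two disjoint valuable coalitions partition $N$, and each loses all its worth when one member leaves. The proof then dismantles $p$'s block with a single departure.

\textbf{Example~\ref{ex:main} (continued).} Let $p=1$ and $\eps=1$, and start from the stable allocation $(1,1,1,97)$. Suppose that players $2$ and $3$ leave and split $40$ equally. Players $1$ and $4$ stay together, so everyone has $20$. With ties broken by index, $j=2$. Players $3$ and $4$ now form a pair with payoff $(20,20)$, which leaves $1$ and $2$ alone. The grand coalition then forms with payoff $(1,1,49,49)$. Player $2$ has gained nothing, so he does not join the deviation.

Players $3$ and $4$ cannot use this path to leave a stable allocation. If they left the grand coalition, then $1$ and $2$ would stay together, and one of $3$ and $4$ would end at the floor. This is the role of (E4).

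The stable set depends very little on the game. Call a TU game \emph{strictly superadditive} if $v(S\cup T)>v(S)+v(T)$ for all disjoint nonempty $S$ and $T$, and let
\[
\eta=v(N)-\max_{\pi\neq\{N\}}\sum_{B\in\pi}v(B).
\]

\begin{prop}\label{prop:tu}
In a strictly superadditive TU game with $n\geq3$ and an admissible effectivity correspondence, $\Sigma(p,\eps)$ is a REFS for every player $p$ and every $\eps\in(0,\eta/n)$.
\end{prop}

Thus, any player can be held arbitrarily close to zero, whatever his contributions, while the others divide the rest almost freely. In particular, a REFS can be disjoint from a nonempty core.

Proposition~\ref{prop:tu} also shows how much the common expectation matters. In Example~\ref{ex:main}, the set $\Sigma(1,1)$ is not a farsighted stable set in the sense of Ray and Vohra (2015). Starting from $(1,1,1,97)$, players $2$, $3$, and $4$ could leave one at a time, after which the grand coalition could form with payoff $(1,30,30,39)$. Each mover would gain. A rational expectation rules out this objection, because player $2$ foresees a different continuation.

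\section{Externalities}\label{sec:ext}

The main step of the construction leaves only one coalition and some lone players. It therefore does not rely on untouched coalitions keeping their payoffs, and it survives externalities as long as standing alone is not too profitable.

A TU \emph{partition function game} assigns a worth $v(B,\pi)\geq0$ to each block $B$ of each partition $\pi$. A state is a partition together with a nonnegative division of the worth of each block. Define $\eta$ as above, with $v(B,\pi)$ in place of $v(B)$, and let $\lambda$ be the largest worth of a singleton block in any partition. I drop (E1), retain (E3) and (E4), and replace (E2) with the following condition:
\begin{enumerate}[label=(E2$'$)]
\item For every state $x$, coalition $T$, and nonzero $d\in\R^T_+$, there is a state $y$ with $T\in E(x,y)$ and $T\in\pi(y)$ such that $u_T(y)$ is a nonnegative multiple of $d$.
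\end{enumerate}

\begin{prop}\label{prop:ext}
Let $n\geq4$. Suppose that $\lambda<\eta/n$, and that every coalition with at least $n-2$ members has positive worth when the remaining players are alone. Then $\Sigma(p,\eps)$ is a REFS for every player $p$ and every $\eps\in(\lambda,\eta/n)$.
\end{prop}

Externalities among coalitions with two or more members may have either sign, and superadditivity is not required.

\section{Further directions}\label{sec:further}

Three questions remain. The first concerns games with a redundant player. There, a coalition that excludes him may already be efficient, so paying him the floor may leave no room to reward the others. The second concerns the rule under which an abandoned grand coalition dissolves into singletons. All individual departures then lead to the same state, and a single continuation must deter them all.

The third concerns the \emph{strong} REFS of Dutta and Vohra (2017), which extends (R3) to every coalition that intersects $S(x)$. The expectation constructed here need not have this property. In Example~\ref{ex:main}, consider the state at which $3$ and $4$ have $20$ each and the others are alone. The grand coalition is expected to form with payoff $(1,1,49,49)$. Players $2$ and $3$ could instead form a pair with payoff $(10,30)$, which leads to $(1,25,73,1)$. Whether strong maximality can be had in general without memory is open.

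\section*{References}
\small
Abreu, D. (1988): ``On the Theory of Infinitely Repeated Games with Discounting,'' \emph{Econometrica}, 56, 383--396.

Bloch, F. and A. van den Nouweland (2020): ``Farsighted Stability with Heterogeneous Expectations,'' \emph{Games and Economic Behavior}, 121, 32--54.

Chwe, M. S.-Y. (1994): ``Farsighted Coalitional Stability,'' \emph{Journal of Economic Theory}, 63, 299--325.

Dutta, B. and H. Vartiainen (2020): ``Coalition Formation and History Dependence,'' \emph{Theoretical Economics}, 15, 159--197.

Dutta, B. and R. Vohra (2017): ``Rational Expectations and Farsighted Stability,'' \emph{Theoretical Economics}, 12, 1191--1227.

Harsanyi, J. C. (1974): ``An Equilibrium-Point Interpretation of Stable Sets and a Proposed Alternative Definition,'' \emph{Management Science}, 20, 1472--1495.

Hart, S. and M. Kurz (1983): ``Endogenous Formation of Coalitions,'' \emph{Econometrica}, 51, 1047--1064.

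Jordan, J. S. (2006): ``Pillage and Property,'' \emph{Journal of Economic Theory}, 131, 26--44.

Karos, D. and L. Robles (2021): ``Full Farsighted Rationality,'' \emph{Games and Economic Behavior}, 130, 409--424.

Konishi, H. and D. Ray (2003): ``Coalition Formation as a Dynamic Process,'' \emph{Journal of Economic Theory}, 110, 1--41.

Lucas, W. F. (1969): ``The Proof That a Game May Not Have a Solution,'' \emph{Transactions of the American Mathematical Society}, 137, 219--229.

Lucas, W. F. and M. Rabie (1982): ``Games with No Solutions and Empty Cores,'' \emph{Mathematics of Operations Research}, 7, 491--500.

Ray, D. and R. Vohra (2015): ``The Farsighted Stable Set,'' \emph{Econometrica}, 83, 977--1011.

Ray, D. and R. Vohra (2019): ``Maximality in the Farsighted Stable Set,'' \emph{Econometrica}, 87, 1763--1779.

von Neumann, J. and O. Morgenstern (1944): \emph{Theory of Games and Economic Behavior}, Princeton University Press.
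\normalsize

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Vectors in $V(S)$ are completed with zeros when viewed in $\R^N$. With this convention, (V3) gives $V(S)\subseteq V(S')$ whenever $S\subseteq S'$, and $u(x)\in V(N)$ for every state $x$.

\begin{lemma}\label{lem:rays}
\begin{enumerate}[label=(\roman*)]
\item If $u\in V(S)$ is inefficient, then some $w\in V(S)$ satisfies $w\gg u$.
\item Let $a\in V(S)$ and $d\in\R^S_+\setminus\{0\}$, and let $\mu=\max\{t\geq0:a+td\in V(S)\}$. Then $a+\mu d$ is efficient. If $a$ is inefficient, then $\mu>0$.
\item There is $\theta>0$ such that every efficient vector of every valuable coalition has a coordinate of at least $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (V2). For (ii), the maximum exists by compactness. If $a+\mu d$ were inefficient, then (i) and (V1) would allow a larger $t$. For (iii), the zero vector is inefficient in a valuable coalition $S$. By (i) and (V1), $\theta\one\in V(S)$ for all small $\theta>0$. Choose one $\theta$ that works for all valuable $S$. A vector whose coordinates are all below $\theta$ is then inefficient.
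\end{proof}

By (ii) with $a=0$, a valuable coalition has an efficient payoff that is a positive multiple of any given nonzero $d\geq0$. When it forms with that payoff, I say that it \emph{forms along} $d$.

\subsection{Games with a veto player}

Let $k$ be a veto player. Let $m$ be the largest payoff of $k$ in any of the sets $V(N\setminus i)$ with $i\neq k$. A vector that attains $m$ is inefficient in $V(N)$, since $i$ is essential. By Lemma~\ref{lem:rays}, there is an efficient $w\in V(N)$ with $w\gg0$ and $w_k>m$. Let $x^*$ be the grand state with payoff $w$.

At any state $y\neq x^*$, each block $B$ has a member $i$ with $u_i(y)<w_i$. If $k\notin B$, this is because $B$ is worthless. If $k\in B\neq N$, it is because $u_k(y)\leq m$. If $B=N$, it is because $u(y)$ and $w$ are distinct efficient vectors.

Make $x^*$ stationary. At the state where all players are alone, let $N$ form with payoff $w$. At any other state, choose a block with at least two members, and let a member $i$ with $u_i(y)<w_i$ form the coalition $\{i\}$. By (E1), this increases the number of blocks. Hence $f^*(y)=x^*$ for every $y$. Every mover gains, which gives (R2). Conditions (R1) and (R3) hold because $f^*$ is constant.

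\subsection{Games without a veto player}

From now on, $N\setminus k$ is valuable for every $k$. In particular, $n\geq3$.

\textbf{Step 1: The player $p$.} Call a pair of distinct players $\{i,j\}$ \emph{pivotal} if $N\setminus\{i,j\}$ is worthless. Equivalently, the pair intersects every valuable coalition. There are two cases.
\begin{itemize}
\item \emph{Case 1.} Some player belongs to no pivotal pair. Let $p$ be such a player.
\item \emph{Case 2.} Every player belongs to a pivotal pair. Let $p$ be any player.
\end{itemize}

\begin{lemma}\label{lem:case2}
In Case 2, if $Q$ and $T$ are disjoint and valuable, then $Q\cup T=N$, and every proper subset of $Q$ or of $T$ is worthless.
\end{lemma}

\begin{proof}
Take any player $i$ and a pivotal pair $\{i,i'\}$. The pair intersects both $Q$ and $T$, so it has one member in each. Thus $i\in Q\cup T$. If $i\in Q$, then $i'\in T$, so the pair misses $Q\setminus i$, which is therefore worthless. The argument for $T$ is symmetric.
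\end{proof}

\textbf{Step 2: Claims.} Let $y$ be a state that is not grand, and let $R(y)$ be the block that contains $p$. I define a vector of \emph{claims} $z(y)\in\R^N_+$ with $z_p(y)=0$. All ties are broken in favor of the lowest index. There are three types of states.

\emph{Type X.} This type is defined only in Case 2. It consists of the states that have a valuable block $T$ such that $p\notin T$ and $Q=N\setminus T$ is valuable. The block $T$ is unique, because any other block without $p$ is a proper subset of $Q$ and hence worthless by Lemma~\ref{lem:case2}. Let $j$ be the best-paid member of $T$. Let $r$ be the first member of $Q\setminus p$, which is nonempty because singletons are worthless. Set
\[
z_i(y)=u_i(y)\ \text{ for } i\in T\setminus j,\qquad z_r(y)=\max\{w_r:w\in V(Q)\}>0,
\]
and set all other coordinates to zero. Note that $z(y)$ depends only on $T$ and $u_T(y)$.

\emph{Type A.} The state is not of type X and has a singleton block. Obtain $z(y)$ from $u(y)$ by setting to zero the coordinates of $p$ and of all players who are alone.

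\emph{Type B.} The state is not of type X and has no singleton block. Let $j$ be the best-paid player outside $R(y)$. Obtain $z(y)$ from $u(y)$ by setting to zero the coordinates of $p$ and $j$.

\begin{lemma}\label{lem:eps}
For all sufficiently small $\eps>0$,
\begin{equation}\label{eq:eps}
\eps\one\text{ is inefficient in }V(N),\quad\text{and}\quad z(y)+\eps\one\in V(N)\text{ for all non-grand }y.
\end{equation}
\end{lemma}

\begin{proof}
With $\theta$ as in Lemma~\ref{lem:rays}, let
\[
K=\bigcup_{k\in N}V(N\setminus k)\ \cup\ \bigcup_{k\in N}\{z\in\R^N_+:z+\theta e_k\in V(N)\}.
\]
This set is compact and comprehensive. Each of its elements is inefficient in $V(N)$. For the first union, this is because every player is essential. By Lemma~\ref{lem:rays}(i), the open sets $\{z:z+\delta\one\ll w\}$, with $\delta>0$ and $w\in V(N)$, cover $K$. A finite subcover and (V1) give $z+2\eps\one\in V(N)$ for all $z\in K$ and all small $\eps>0$. Since $0\in K$, the vector $\eps\one$ is inefficient. It remains to show that $z(y)\in K$.

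In type X, we have $z_r(y)e_r\in V(Q)$ by (V1). Hence $z(y)+u_j(y)e_j\in V(Q)\times V(T)\subseteq V(N)$, and $u_j(y)\geq\theta$. In type A, if $k$ is alone, then $z(y)\leq u(y)\in V(N\setminus k)$. In type B, suppose first that $u_j(y)=0$. Then all players outside $R(y)$ receive zero, so $z(y)\leq u(y)\in V(N\setminus j)$. Suppose instead that $u_j(y)>0$. Then the block of $j$ is valuable, so $u_j(y)\geq\theta$ by the choice of $j$. Hence $z(y)+\theta e_j\leq u(y)\in V(N)$. In every case, $z(y)\in K$.
\end{proof}

Fix any $\eps>0$ that satisfies \eqref{eq:eps}, and write $\Sigma=\Sigma(p,\eps)$. The rest of the proof uses no other property of $\eps$.

\textbf{Step 3: Targets.} For a nonzero $d\in\R^N_+$ with $d_p=0$, let $\Phi(d)$ be the grand state whose payoff is the efficient vector $\eps\one+\mu d$ given by Lemma~\ref{lem:rays}(ii). Then $\Phi(d)\in\Sigma$. It is unchanged when $d$ is multiplied by a positive number, and it gives exactly $\eps$ to each player $i$ with $d_i=0$.

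For a non-grand state $y$, let $d(y)=z(y)$ if $z(y)\neq0$. If $z(y)=0$, let $d(y)=e_k$, where $k$ is the first member of $R(y)\setminus p$, or of $N\setminus p$ when $R(y)=\{p\}$. The \emph{target} of $y$ is $t(y)=\Phi(d(y))$. If $z(y)\neq0$, then \eqref{eq:eps} gives $\mu\geq1$. Therefore, in all cases,
\begin{equation}\label{eq:gain}
u(t(y))\geq z(y)+\eps\one.
\end{equation}

\begin{lemma}\label{lem:floor}
If $y$ is not grand and $R(y)\neq\{p\}$, then some player outside $R(y)$ receives exactly $\eps$ at $t(y)$. In types X and B, player $j$ satisfies $d_j(y)=0$.
\end{lemma}

\begin{proof}
In types X and B, consider player $j$. In type A, consider a player who is alone. He is not $p$, since $R(y)\neq\{p\}$. In each case, the player is outside $R(y)$ and has a zero claim. If $z(y)=0$, which cannot happen in type X, then $d(y)$ vanishes outside $R(y)$. So his coordinate of $d(y)$ is zero in all cases. The statement about $j$ also holds when $R(y)=\{p\}$. The state is then not of type B, and in type X we have $d(y)=z(y)$.
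\end{proof}

\begin{lemma}\label{lem:safe}
Let $x,x'\in\Sigma$. The inequality $u_S(x')\gg u_S(x)$ fails if $p\in S$. It also fails if every player outside $S$ receives $\eps$ at $x$.
\end{lemma}

\begin{proof}
The first statement holds because $p$ receives $\eps$ in both states. In the second, the inequality would give $u(x')\geq u(x)$ with $u(x')\neq u(x)$. This contradicts the efficiency of $u(x)$.
\end{proof}

\textbf{Step 4: Moves at non-grand states.} Let
\[
M(y)=\{i\in N:u_i(y)<z_i(y)+\eps\}.
\]
By \eqref{eq:gain}, every member of $M(y)$ strictly prefers $t(y)$ to $y$. The expectation is defined by three rules. Under rules (b) and (c), fix one resulting state whose existence is guaranteed by (E2).
\begin{enumerate}[label=(\alph*)]
\item If rule (c) does not apply and $M(y)=N$, then $N$ moves to $t(y)$.
\item If rule (c) does not apply and $M(y)\neq N$, then $M(y)$ forms along $d(y)$.
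\item If $y$ is of type X and $Q$ is a block of $y$, then $\{r\}$ forms.
\end{enumerate}
I now show that rule (b) is well defined and that $f^*(y)=t(y)$.

Consider rule (b). In type A, only $p$ can be missing from $M(y)$. In type B, only $p$ and $j$ can be missing. In type X, the coalition $Q$ is not a block, so all blocks inside it are worthless by Lemma~\ref{lem:case2}. Hence $u_Q(y)=0$, and only $j$ can be missing. Thus, $M(y)$ is $N\setminus p$, $N\setminus j$, or $N\setminus\{p,j\}$. In each instance, $d(y)$ vanishes outside $M(y)$, by Lemma~\ref{lem:floor} and $d_p(y)=0$.

The first two coalitions are valuable because there is no veto player. The third arises only in type B, with $u_p(y)>0$ and $u_j(y)>0$. Both $R(y)$ and the block of $j$ are then valuable. In Case 2, this would make $y$ a state of type X. So the third coalition arises only in Case 1, where it is valuable by the choice of $p$. Hence $M(y)$ can form along $d(y)$.

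Let $y'=f(y)$. The players outside $M(y)$ are alone at $y'$. When there are two of them, this follows from (E3), since $p$ and $j$ are in different blocks at $y$. The state $y'$ is not of type X: either we are in Case 1, or its only valuable block has a singleton complement. So $y'$ is of type A, and $z(y')=u(y')$ is a positive multiple of $d(y)$. It follows that $t(y')=t(y)$ and $M(y')=N$. Rule (a) applies at $y'$, and so $f^*(y)=t(y)$.

Consider rule (c). By (E1), \emph{every} move available to $\{r\}$ leaves the block $T$ and its payoffs unchanged. It therefore leads to a state of type X with the same claims and the same target as $y$. After the prescribed move, $Q$ is no longer a block, so rule (a) or (b) applies. Again $f^*(y)=t(y)$.

Condition (R2) holds at $y$. Under (a) and (b), the mover is $M(y)$. Under (c), we have $u_r(y)\leq z_r(y)$, so \eqref{eq:gain} applies.

\textbf{Step 5: Moves at grand states.} The states in $\Sigma$ are stationary. Let $y\notin\Sigma$ be grand. There are two possibilities.
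\begin{enumerate}[label=(\alph*),start=4]
\item Some player $i$ has $u_i(y)<\eps$. Let the first such player form $\{i\}$. The next state is not grand, so by Step 4 play ends in $\Sigma$. There, $i$ receives at least $\eps$.
\item We have $u(y)\geq\eps\one$ and $u_p(y)>\eps$. Lowering the payoff of $p$ to $\eps$ produces a vector that, by (V2), is strictly below some $w\in V(N)$. Let $d_p=0$ and $d_i=w_i-\eps>0$ for $i\neq p$. Let $N\setminus p$ form along $d$. The next state is of type A and has target $\Phi(d)$. Since $\eps\one+d\leq w$, this target gives each $i\neq p$ at least $w_i>u_i(y)$.
\end{enumerate}
Thus, (R2) holds at all states. The expectation is absorbing, and its stationary states are exactly those in $\Sigma$. Rule (a) ends play, rules (b) and (e) are followed by (a), and rule (c) is followed by (a) or (b). By (E4), rule (d) leads to the partition $\{\{i\},N\setminus i\}$. That state is of type A, so (d) is also followed by (a) or (b). Every path therefore has at most three moves.

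\textbf{Step 6: Maximality.} All continuations end in $\Sigma$. Under rules (a), (b), and (e), every player outside the moving coalition receives $\eps$ at $f^*(y)$. Lemma~\ref{lem:safe} then gives (R3). Under rule (c), all moves available to $\{r\}$ have the same target.

Under rule (d), Lemma~\ref{lem:safe} gives (R3) if $i=p$. Suppose that $i\neq p$. By (E4), every move by $\{i\}$ leads to a state $y'$ with $R(y')=N\setminus i$. This block is not $\{p\}$, because $n\geq3$. By Lemma~\ref{lem:floor}, player $i$ ends with exactly $\eps$ whichever move he makes. So (R3) holds.

\textbf{Step 7: Internal stability.} Let $x\in\Sigma$ and $T\in E(x,y)$. Then $f^*(y)\in\Sigma$. If $p\in T$ or $T=N\setminus p$, then Lemma~\ref{lem:safe} rules out $u_T(f^*(y))\gg u_T(x)$. Otherwise, (E4) implies that $y$ is not grand and that $R(y)=N\setminus T\neq\{p\}$. By Lemma~\ref{lem:floor}, some $i\in T$ has $u_i(f^*(y))=\eps\leq u_i(x)$. This establishes (R1), so $\Sigma$ is a REFS. \qed

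\section{Proofs of Propositions~\ref{prop:tu} and~\ref{prop:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:tu}]
Every coalition with at least two members is valuable, so there is no veto player. If $n\geq4$, no pair is pivotal, so Case 1 applies to every $p$. If $n=3$, Case 2 applies and $p$ is arbitrary. There are then no states of type X, because no two valuable coalitions are disjoint. In both cases, $z(y)\leq u(y)$ at every non-grand state, so $\sum_i z_i(y)\leq v(N)-\eta$. Since $n\eps<\eta\leq v(N)$, condition \eqref{eq:eps} holds. Steps 3--7 then show that $\Sigma(p,\eps)$ is a REFS.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $V(N)=\{u\geq0:\sum_iu_i\leq v(N)\}$. Classify the non-grand states into types A and B as in Case 1, and define $z(y)$, $d(y)$, $t(y)$, and $M(y)$ as before. Since $z(y)\leq u(y)$, the claims sum to at most $v(N)-\eta$. So \eqref{eq:eps} holds, and with it \eqref{eq:gain} and Lemmas~\ref{lem:floor} and~\ref{lem:safe}.

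Use rules (a), (b), (d), and (e), with (E2$'$) in place of (E2). A lone player now has a payoff of at most $\lambda<\eps$, so he belongs to $M(y)$. Hence the mover under rules (b) and (e) is again $N\setminus p$, $N\setminus j$, or $N\setminus\{p,j\}$, and it has at least two members. By (E3), the other players are alone at the next state $y'$. By assumption, the mover then has positive worth, so its payoff is a positive multiple of the prescribed direction. The state $y'$ is of type A. The coordinates of lone players are set to zero in $z(y')$, so $z(y')$ is a positive multiple of the same direction. Thus, $y'$ has the intended target. Moreover, $M(y')=N$, because lone players receive less than $\eps$.

The remaining arguments in Steps 4--7 are unchanged. They use (E1) and superadditivity only for states of type X, which do not arise here.
\end{proof}

\end{document}
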